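\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{claim}[theo]{Claim}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
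\newcommand{\tp}{\mathrm{top}}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Bott periodicity in the negative $K$-theory of operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all ideals of operators on Hilbert space whose algebraic $K$-theory agrees with topological $K$-theory in every non-positive degree. This replaces the sub-harmonicity hypothesis of \cite{CoTh08} by a necessary and sufficient condition on singular values. Necessity rests on a sharp lower bound for the size of an almost idempotent matrix of Laurent polynomials with a given Chern number, which we deduce from Borel's regulator.
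\end{abstract}
\tableofcontents

\section*{Introduction}

This article concerns the algebraic $K$-theory of ideals in the algebra $\cB=\cB(H)$ of bounded operators on a separable, infinite-dimensional complex Hilbert space. An \emph{operator ideal} is a two-sided ideal $J$ of $\cB$ other than $0$ and $\cB$. It contains the operators of finite rank and lies in the ideal $\cK$ of compact operators. So there are comparison maps
\[
c_n:K_{-n}(J)\to K^{\tp}_{-n}(\cK)=
\begin{cases}\ZZ & n\text{ even},\\ 0& n\text{ odd}.\end{cases}
\]
Karoubi \cite{Kar79} proved that $c_n$ is bijective for $J=\cK$ and $n\geq0$, and he constructed Bott classes in $K_{-2}$ of the Schatten ideals $\cL^p$. His conjecture on $\cK$ in positive degrees was proved by Suslin and Wodzicki \cite{SW92}. The extension of his theorem to other ideals was taken up by Wodzicki \cite{Wod94}, Cuntz--Thom \cite{CuTh06} and Corti\~nas--Thom \cite{CoTh08}. The most general result uses the following notion.

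\begin{defi}(\cite[6.5.1]{CoTh08})
The \emph{root completion} of $J$ is the ideal $\sqrt J$ of all $T$ such that $|T|^m\in J$ for some $m\geq1$. One calls $J$ \emph{sub-harmonic} if there is $p>0$ such that $S\otimes T\in\sqrt J$ for all $S\in\cL^p$ and $T\in\sqrt J$.
\end{defi}

\begin{theo}(\cite[\S6]{CoTh08}, see also \cite{Wod94})\label{thm:CT}
The maps $c_0$ and $c_1$ are bijective for every operator ideal. If $J$ is sub-harmonic, then $c_n$ is bijective for all $n\geq0$.
\end{theo}

This covers all Fr\'echet ideals. It says nothing below degree $-1$ about small ideals, such as that of operators with rapidly decreasing singular values, or about large ideals whose singular values decay irregularly. Thus it leaves open the question for which ideals Karoubi's theorem holds.

We answer this question. For $k\geq1$ and a positive compact operator $T$ with $\|T\|<1$, put
\[
D_k=\diag\big(\exp(-i^{1/k})\big)_{i\geq1},\qquad
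T^{[k]}=\bigoplus_{a\in\NN^k}T^{\,1+|a|},
\]
where $\NN=\{0,1,\dots\}$ and $|a|=a_1+\dots+a_k$.

\begin{defi}
For an operator ideal $J$ and $k\geq1$, consider the conditions:
\begin{enumerate}[leftmargin=5em]
\item[(Exp)$_k$] $D_k\in\sqrt J$.
\item[(Pow)$_k$] $T^{[k]}\in\sqrt J$ for every positive $T\in J$ with $\|T\|<1$.
\end{enumerate}
\end{defi}

\begin{theo}[Theorem \ref{thm:main}]\label{intro:main}
Let $J$ be an operator ideal. The maps $c_n$ are bijective for all $n\geq0$ if and only if $J$ satisfies (Pow)$_k$ for all $k\geq1$.
\end{theo}

The condition is strictly weaker than sub-harmonicity. It is not a condition of size: every compact operator lies in a principal ideal $J$ with $K_{-n}(J)\neq0$ for all odd $n\geq3$ (Corollary \ref{cor:large}). Theorem \ref{intro:main} is assembled from three statements about individual degrees.

\begin{theo}[Theorems \ref{thm:inj}, \ref{thm:surj} and \ref{thm:obs}]
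Let $J$ be an operator ideal and let $n,k\geq1$.
\begin{enumerate}
\item[(1)] If $J$ satisfies (Pow)$_n$, then $c_n$ is injective.
\item[(2)] If $J$ satisfies (Exp)$_k$, then $c_{2k}$ is surjective. Otherwise $c_{2k}=0$.
\item[(3)] If $J$ satisfies (Exp)$_k$ but not (Pow)$_k$, then $K_{-2k-1}(J)\neq0$.
\end{enumerate}
\end{theo}

The obstructions in (2) and (3) come from an inequality for finite matrices. Let $e$ be an $N\times N$ matrix of Laurent polynomials in $2k$ variables, and let $\|e\|$ be its supremum operator norm on the torus $\TT^{2k}$. If $\|e^2-e\|<1/4$, the spectral projection of $e$ for $\operatorname{Re}\lambda>1/2$ defines a vector bundle on $\TT^{2k}$. Let $\Ch(e)\in\ZZ$ be the integral of its Chern character.

\begin{theo}[Theorem \ref{thm:bound}]\label{intro:bound}
Given $k,D,M\geq1$, there is a constant $C$ such that every $e$ as above with $\deg e\leq D$, $\|e\|\leq M$ and $\|e^2-e\|\leq\exp(-L)$, where $L\geq3$, satisfies
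\[
|\Ch(e)|\,L^k\leq CN.
\]
\end{theo}

The bound is sharp up to the constant (Remark \ref{rem:sharp}). It is a quantitative form, in every even dimension, of the fact that an exactly flat band with hopping of finite range has Chern number zero \cite{CMST14}.

We close with the method and its sources. The positive results use a telescope in which the $j$-th approximation of an idempotent is rescaled by $2^j$, so that its degree stays bounded. The telescope is modelled on the passage from discrete asymptotic homomorphisms to extensions \cite{MT00}, and the rescaling is the transfer familiar from controlled topology. For Theorem \ref{intro:bound} we multiply a class in $K_{-2k}(\cL^1)$ by a Borel element of $K_{2k+1}(\CC)$ and take the Fredholm determinant. The link between regulators and trace class operators goes back to Karoubi, Connes and Wodzicki \cite{CK88,Wod94}, see also \cite{CoTa14}. The additional step here is to pass to the $a$-th symmetric power. Per unit of dimension, the regulator then grows like $a^{k+1}$, while the logarithm of the determinant is $O(Na)$ for $a$ of order $L$.

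\section{Preliminaries from operator theory and $K$-theory}

Algebras and algebraic tensor products are over $\CC$, and $A^+$ is the unitization of $A$. The letters $C,c$ denote positive constants which may change from line to line.

\subsection{Negative $K$-groups}\label{sec:K}

We put $K_i(A)=\ker(K_i(A^+)\to K_i(\CC))$ and $A[\ZZ^n]=A[z_1^{\pm1},\dots,z_n^{\pm1}]$. We use the following standard facts, see \cite{Cor11} and \cite[III.4]{Wei13}.
\begin{enumerate}[leftmargin=3em]
\item[(K1)] For $i\leq0$, the functor $K_i$ is matrix-stable, commutes with filtered colimits, and vanishes on nilpotent algebras and on $\cB$. An ideal $I$ of a unital algebra $R$ gives a long exact sequence
$K_1(R/I)\xrightarrow{\partial}K_0(I)\to K_0(R)\to\cdots$.
From $K_0(I)$ onwards it exists also for non-unital $R$.
\item[(K2)] There is a natural surjection $\pi:K_0(A[\ZZ^n])\to K_{-n}(A)$. Its kernel is generated by the images of $K_0$ of the $2n$ subalgebras in which one variable has only non-negative, or only non-positive, exponents. It has a section $\sigma(x)=\pm x\cdot\{z_1,\dots,z_n\}$, and each substitution $z_i=1$ kills $\sigma(x)$.
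\item[(K3)] Let $\Gamma$ be the algebra of complex $\NN\times\NN$ matrices with finitely many distinct entries and boundedly many non-zero entries in each row and column. Put $\Sigma=\Gamma/M_\infty(\CC)$ and $\Sigma_n=\Sigma^{\otimes n}$. Boundary maps identify $K_0(\Sigma_n\otimes A)$ with $K_{-n}(A)$. Sending $z_i$ to the unilateral shift in the $i$-th factor embeds $A[\ZZ^n]$ in $\Sigma_n\otimes A$. With a suitable choice of sign, this embedding induces $\pi$.
\end{enumerate}

For $x\in K_{-n}(J)$, the image of $\sigma(x)$ in $K_0(C(\TT^n,\cK))=K^0(\TT^n)$ vanishes on each subtorus $z_i=1$. So it lies in the direct summand $\widetilde K^0(S^n)=K_{-n}^{\tp}(\cK)$, and this element is $c_n(x)$.

For even $n$, let $\Ch:K^0(\TT^n)\to\ZZ$ be the integral of the Chern character. It identifies that summand with $\ZZ$. It vanishes on classes which extend over a solid torus, so (K2) gives
\begin{equation}\label{eq:cpi}
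c_n\circ\pi=\Ch\quad\text{on }K_0(J[\ZZ^n]).
\end{equation}

\subsection{Singular values}

An operator ideal makes sense on every separable Hilbert space and is closed under finite direct sums. Let $\mu_1(T)\geq\mu_2(T)\geq\cdots$ be the singular values of a compact operator $T$. We say that $S$ is \emph{dominated} by $T$ if $\mu_i(S)\leq C\mu_i(T)$ for all large $i$. Then $T\in J$ implies $S\in J$ \cite{Cal41}.

\begin{rema}\label{rem:root}
The algebra $\sqrt J/J$ is a filtered union of nilpotent algebras. By (K1), $K_{-n}(J)\cong K_{-n}(\sqrt J)$ for $n\geq1$. Neither (Exp)$_k$ nor (Pow)$_k$ changes on replacing $J$ by $\sqrt J$, since $(T^m)^{[k]}=(T^{[k]})^m$. In the proofs of Theorems \ref{thm:inj}, \ref{thm:surj} and \ref{thm:obs} we therefore assume $J=\sqrt J$.
\end{rema}

\begin{defi}
Put $\rk_T(L)=\#\{i\mid\mu_i(T)>\exp(-L)\}$. Let $\cN_J$ be the set of sequences $(\nu_j)_{j\in\NN}$ of non-negative numbers for which there is $T\in\sqrt J$ with $\nu_j\leq\rk_T(4^j)$ for all $j$.
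\end{defi}

The set $\cN_J$ is closed under sums and contains the bounded sequences.

\begin{lemm}\label{lem:gauge}
A compact operator $S$ lies in $\sqrt J$ if and only if $(\rk_S(4^j))_j\in\cN_J$. In particular, (Exp)$_k$ holds if and only if $(4^{kj})_j\in\cN_J$. Moreover, (Pow)$_k$ implies (Exp)$_k$.
\end{lemm}
\begin{proof}
Suppose $\rk_S(4^j)\leq\rk_T(4^j)$ for all $j$. If $\exp(-4^{j+1})<\mu_i(S)\leq\exp(-4^j)$, then $\mu_i(T)>\exp(-4^{j+1})\geq\mu_i(S)^4$. So $|S|^4$ is dominated by $T$. This proves the non-trivial half of the first assertion. The second follows from $\rk_{D_k}(4^j)=4^{kj}-1$. For the third, take $T$ of rank one, so that $\rk_{T^{[k]}}(L)\geq cL^k$ for large $L$.
\end{proof}

\subsection{Rescaling}

For $f=\sum_lf_lz^l\in\cB[\ZZ^n]$, let $\deg f$ be the largest $|l|_\infty$ with $f_l\neq0$, and put $\|f\|=\sup_{z\in\TT^n}\|f(z)\|$. We have $\|f_l\|\leq\|f\|$, and the $f_l$ are linear combinations of finitely many values of $f$ on $\TT^n$. A direct sum of Laurent polynomials of bounded degree and bounded norm is again a Laurent polynomial.

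Let $s_0,s_1\in\Sigma$ be the classes of the isometries $\delta_i\mapsto\delta_{2i}$ and $\delta_i\mapsto\delta_{2i+1}$. Their tensor products $s_r\in\Sigma_n$, for $r\in\{0,1\}^n$, satisfy
\begin{equation}\label{eq:cuntz}
s_r^*s_{r'}=\delta_{rr'},\qquad\sum_rs_rs_r^*=1.
\end{equation}
So $\rho(f)=(s_r^*fs_{r'})_{r,r'}$ is multiplicative in $f$.

\begin{lemm}\label{lem:rho}
For $f\in\cB[\ZZ^n]$ we have $\rho^j(f)\in M_{2^{nj}}(\cB)[\ZZ^n]$ and $\deg\rho^j(f)\leq\lceil2^{-j}\deg f\rceil$. For $z\in\TT^n$, the operator $\rho^j(f)(z)$ is unitarily equivalent to $\bigoplus f(w)$, where $w$ runs over the solutions of $w^{2^j}=z$. In particular, $\rho$ is isometric and extends to continuous functions on $\TT^n$. For even $n$, it preserves $\Ch$ of idempotent matrices.
\end{lemm}
\begin{proof}
For $n=1$ one computes $\rho(z)=\left(\begin{smallmatrix}0&z\\1&0\end{smallmatrix}\right)$. This is a unitary matrix with square $z$, and its eigenvalues are the two square roots of $z$. The first assertions follow by taking tensor products and iterating. On vector bundles, $\rho$ is the direct image under the covering $w\mapsto w^2$, which preserves $\Ch$.
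\end{proof}

\section{Definition of an index class}

In this section we fix $n\geq1$. We attach a class in $K_{-n}$ to a sequence of rescaled approximations, and use it to prove injectivity and surjectivity of $c_n$.

\subsection{Towers}

Put $H_j=H$ for $j\leq0$ and $H_{j+1}=H_j\otimes\CC^{2^n}$ for $j\geq0$. Let $\HH=\bigoplus_{j\in\ZZ}H_j$. Let $t_-\in\cB(\HH)$ be the identity $H_j\to H_{j+1}$ for $j<0$, and zero on $H_j$ for $j\geq0$. For $r\in\{0,1\}^n$, let $t_r$ be the map $H_j\to H_{j+1}$, $\xi\mapsto\xi\otimes\delta_r$, for $j\geq0$, and zero on $H_j$ for $j<0$. By \eqref{eq:cuntz}, the element
\[
W=1\otimes t_-+\sum_rs_r^*\otimes t_r\ \in\ \Sigma_n\otimes\cB(\HH)
\]
is unitary. For $f_j\in\cB(H_j)[\ZZ^n]$ of bounded degree and norm, we have
\begin{equation}\label{eq:shift}
W\Big(\bigoplus_jf_j\Big)W^{-1}=\bigoplus_jf_j',\qquad
f'_j=\begin{cases}f_{j-1}&j\leq0,\\ \rho(f_{j-1})&j\geq1.\end{cases}
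\end{equation}

\begin{defi}
Let $\cA$ be $\cB(\HH)$ or, more generally, the algebra $\ell^\infty(\cE,\cB(\HH))$ of bounded families indexed by a set $\cE$. Let $\cV\subset\cA$ be an ideal. A \emph{tower modulo $\cV$} is an element $E\in\cA[\ZZ^n]$ such that $E^2-E$ and $WEW^{-1}-E$ lie in $\Sigma_n\otimes\cV$. Then $WE+1-E$ is invertible in $\Sigma_n\otimes(\cA/\cV)$, and we put
\[
\ind(E)=\partial[WE+1-E]\in K_0(\Sigma_n\otimes\cV)=K_{-n}(\cV).
\]
\end{defi}

\begin{rema}\label{rem:conj}
Two towers have the same index if they are conjugate by a unit of $\Sigma_n\otimes(\cA/\cV)$ which commutes with $W$. Indeed, the two classes in $K_1$ are then equal.
\end{rema}

\begin{lemm}\label{lem:exact}
Let $I$ be an ideal of a unital algebra $R$. Let $W\in R$ be a unit and $E\in R$ an idempotent with $WEW^{-1}-E\in I$. Then
\[
\partial[WE+1-E]=[WEW^{-1}]-[E]\quad\text{in }K_0(R,I)=K_0(I).
\]
\end{lemm}
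\begin{proof}
Put $\tau=\left(\begin{smallmatrix}1-E&E\\E&1-E\end{smallmatrix}\right)$, $d=\diag(W,1)$ and $p=\diag(1,0)$. Then $\tau^2=1$, and $g=d\tau d^{-1}\tau$ lifts $\diag(x,x^{-1})$, where $x$ is the image of $WE+1-E$ in $R/I$. So the left side is $[gpg^{-1}]-[p]$. Conjugating both idempotents by $\tau d^{-1}$ does not change this relative class. It turns them into $\diag(1-W^{-1}EW,E)$ and $\diag(1-E,E)$. Hence the class equals $[E]-[W^{-1}EW]=[WEW^{-1}]-[E]$.
\end{proof}

\begin{prop}\label{prop:tower}
Let $n$ be even and let $1=\varepsilon_{-1}\geq\varepsilon_0\geq\cdots$ be positive numbers tending to $0$. Let $P:\TT^n\to M_N(\CC)$ be a continuous idempotent, and suppose that $P_j\in M_N(\CC)[\ZZ^n]$ satisfy
\[
\deg P_j\leq2^jD,\qquad\|P\|\leq A,\qquad\|P-P_j\|\leq A\varepsilon_j\qquad(j\geq0).
\]
Regard $\CC^N$ as a subspace of $H$, and extend the following by zero to $\HH$:
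\[
E=\bigoplus_{j\geq0}\rho^j(P_j),\qquad T=\bigoplus_{j\geq0}\varepsilon_{j-1}1_{2^{nj}N}.
\]
\begin{enumerate}
\item[(1)] The elements $E^2-E$ and $WEW^{-1}-E$ are Laurent polynomials whose coefficients have the form $bT$, with $\|b\|$ bounded in terms of $A$ alone.
\item[(2)] If $T\in J$, then $E$ is a tower modulo $J$ and $c_n(\ind E)=\pm\Ch(P)$.
\end{enumerate}
\end{prop}
\begin{proof}
The $j$-th summand of $E^2-E$ is $\rho^j(P_j^2-P_j)$. By \eqref{eq:shift}, that of $WEW^{-1}-E$ is $\rho^j(P_{j-1}-P_j)$, where $P_{-1}=0$. Both have norm at most $C\varepsilon_{j-1}$, with $C$ depending only on $A$. This proves (1) and the first part of (2).

Let $\overline\Gamma$ be the norm closure of $\Gamma$ in $\cB(\ell^2)$. Let $\overline\Sigma_n$ be the $n$-th maximal $C^*$-tensor power of $\overline\Gamma/\cK$. The extension $\cK\to\overline\Gamma\to\overline\Gamma/\cK$ contains the Toeplitz extension. Applying its boundary map $n$ times gives
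\[
\theta:K_0(\overline\Sigma_n\otimes_{\max}\cK)\to\ZZ.
\]
By the Toeplitz index theorem and the K\"unneth formula, $\theta$ restricts to $\pm\Ch$ on $K^0(\TT^n)$. Since $\pi$ is surjective, \eqref{eq:cpi} shows that $\theta$ restricts to $\pm c_n$ on $K_0(\Sigma_n\otimes J)$.

Now compute the image of $\ind E$ using the ideal $\overline\Sigma_n\otimes_{\max}\cK$ of $\overline\Sigma_n\otimes_{\max}\cB(\HH)$. Modulo this ideal, $E$ equals the idempotent $E'=\bigoplus_{j\geq0}\rho^j(P)$. We have $WE'W^{-1}=\bigoplus_{j\geq1}\rho^j(P)$. By Lemma \ref{lem:exact}, the image of $\ind E$ is $-[P]$.
\end{proof}

\subsection{Injectivity of the comparison map}

\begin{theo}\label{thm:inj}
If $J$ satisfies (Pow)$_n$, then $c_n$ is injective.
\end{theo}
\begin{proof}
Let $c_n(x)=0$. Write $\sigma(x)=[e]-[p]$, where $p$ is a scalar projection and $e$ is an idempotent matrix congruent to $p$ modulo $J[\ZZ^n]$. This class vanishes in $K_0(C(\TT^n,\cK))$. So, after enlarging the matrices, there is an invertible $u_0$, congruent to $1$ modulo $C(\TT^n,\cK)$, with $u_0e=pu_0$. Replacing $H$ by a finite sum of copies, we drop the matrices from the notation.

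Choose $u_1$ close to $u_0$ such that $u_1-1$ is a Laurent polynomial with coefficients of finite rank. Put
\[
u=pu_1e+(1-p)u_1(1-e)\ \in\ 1+J[\ZZ^n].
\]
Then $ue=pu$. Moreover $u$ is close to $u_0$, hence invertible at each point of $\TT^n$. Define elements of $\cB(\HH)[\ZZ^n]$ by
\[
E=\bigoplus_{j<0}p\oplus\bigoplus_{j\geq0}\rho^j(e),\quad
F=\bigoplus_{j<0}p\oplus\bigoplus_{j\geq0}\rho^j(p),\quad
U=\bigoplus_{j<0}1\oplus\bigoplus_{j\geq0}\rho^j(u).
\]
By \eqref{eq:shift}, conjugation by $W$ fixes $F$. It changes only the $0$-th summands of $E$ and $U$, namely from $e$ to $p$ and from $u$ to $1$. Thus $E$ and $F$ are towers modulo $J$, and $U$ commutes with $W$ modulo $J$. Lemma \ref{lem:exact} gives $\ind E=-x$ and $\ind F=0$. Since $UE=FU$, Remark \ref{rem:conj} reduces the theorem to the following.

\begin{claim}
The element $U$ is invertible modulo $J[\ZZ^n]$.
\end{claim}

By symmetry it suffices to find a left inverse. Choose $v\in1+J[\ZZ^n]$ with $\|vu-1\|\leq1/4$, and put $h=1-(vu)^*vu$, where $z_i^*=z_i^{-1}$. Then $h\in J[\ZZ^n]$ is self-adjoint on $\TT^n$ and $\|h\|\leq9/16$. The elements
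\[
v_j=(1+h+\dots+h^{2^j-1})(vu)^*v
\]
have bounded norm and degree at most $2^jC$, and $v_ju=1-h^{2^j}$. By Lemma \ref{lem:rho}, $V=\bigoplus_{j<0}1\oplus\bigoplus_{j\geq0}\rho^j(v_j)$ is a Laurent polynomial, and
\[
1-VU=X:=\bigoplus_{j\geq0}\rho^j(h^{2^j}).
\]
It remains to check that $X(z)\in J$ for each $z\in\TT^n$.

If $h$ has $q$ non-zero coefficients $h_l$, then $\mu_i(h(w))\leq q\,\mu_i(\bigoplus_lh_l)$ for $w\in\TT^n$. So there is a positive $T\in J$ with $\|T\|\leq9/16$ and $\mu_i(h(w))\leq\mu_i(T)$ for all $i$ and $w$. As $h(w)$ is self-adjoint, Lemma \ref{lem:rho} shows that $X(z)$ is dominated by $\bigoplus_j(T^{2^j})^{\oplus2^{nj}}$. There are at least $2^{nj}$ points $a\in\NN^n$ with $2^j\leq|a|_\infty<2^{j+1}$, and they satisfy $1+|a|\leq2n\cdot2^j$. Hence $X(z)$ is dominated by $(T^{[n]})^{1/(2n)}$, which lies in $J$ by (Pow)$_n$.
\end{proof}

\subsection{Bott classes}

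\begin{theo}\label{thm:surj}
If $J$ satisfies (Exp)$_k$, then $c_{2k}$ is surjective.
\end{theo}
\begin{proof}
Let $P$ be the $k$-fold external tensor power of the idempotent of Lemma \ref{lem:gauss} below. It is an idempotent of size $2^k$ on $\TT^{2k}$. After inverting one variable if necessary, $\Ch(P)=1$. Let $P_j$ be its Fourier series truncated in degree $2^j$. Then
\begin{equation}\label{eq:gauss}
\|P-P_j\|\leq C\exp(-c4^j).
\end{equation}
Apply Proposition \ref{prop:tower} with $n=2k$ and $\varepsilon_j=\exp(-c4^j)$ for $j\geq0$. The resulting operator $T$ satisfies $\rk_T(4^j)\leq C4^{kj}$, so $T\in J$ by Lemma \ref{lem:gauge}. Therefore $c_{2k}(\ind E)=\pm1$.
\end{proof}

\begin{rema}\label{rem:sharp}
For $m\geq1$, the matrix $\rho^j(P_j)^{\oplus m}$ has size $2^k4^{kj}m$, degree at most $1$ and bounded norm. It is idempotent up to $C\exp(-c4^j)$, and its Chern number is $m$ when $j$ is large. So Theorem \ref{intro:bound} is sharp up to the constant.
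\end{rema}

It remains to construct the idempotent. Gaussian decay is familiar from lattice versions of the lowest Landau level \cite{KM10}. We need an exact idempotent, but it need not be self-adjoint.

\begin{lemm}\label{lem:gauss}
There is an idempotent $P:\TT^2\to M_2(\CC)$ with $\Ch(P)=\pm1$ whose $l$-th Fourier coefficient has norm at most $C\exp(-c|l|^2)$.
\end{lemm}
\begin{proof}
Write $\TT^2=\RR^2/\ZZ^2$. For $(x,y)\in\CC^2$ put $\zeta=x+iy$. Call a function on $\CC^2$ \emph{admissible} if it is entire, $\ZZ^2$-periodic and bounded by $C\exp(C|\operatorname{Im}(x,y)|^2)$. Shifting the contour by a small imaginary multiple of $l$ shows that its $l$-th Fourier coefficient is at most $C\exp(-c|l|^2)$.

Let $\vartheta$ be the odd theta function of $\Lambda=\ZZ+i\ZZ$. Its zeros are simple and form the set $\Lambda$. It satisfies $|\vartheta(\zeta)|\leq C\exp(C|\zeta|^2)$ and
\[
\vartheta(\zeta+1)=-\vartheta(\zeta),\qquad\vartheta(\zeta+i)=-\exp(\pi-2\pi i\zeta)\vartheta(\zeta).
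\]
So $\psi(x,y)=\exp(\pi iy)\,\vartheta(\zeta+\frac12)/\vartheta(\zeta)$ is $\ZZ^2$-periodic. Let $g(\zeta)$ be the multiple of $\vartheta(\zeta)\vartheta(\zeta+\frac12)/\zeta$ with $g(0)=1$. For large $B>0$, the series
\[
f(x,y)=\sum_{(a,b)\in\ZZ^2}g(\zeta+a+ib)\exp\big(-B((x+a)^2+(y+b)^2)\big)
\]
converges to an admissible function. It vanishes for $\zeta\in\frac12+\Lambda$. For $\zeta\in\Lambda$, only the term with $\zeta+a+ib=0$ survives. There $(x+a)^2+(y+b)^2=0$, so $f=1$. Therefore the entries of
\[
P=\begin{pmatrix}f&f/\psi\\(1-f)\psi&1-f\end{pmatrix}
\]
are entire and periodic.

The function $|\vartheta(\zeta+\frac12)/\vartheta(\zeta)|$ is $\Lambda$-periodic. So $|\psi|^{\pm1}\leq C\exp(\pi|\operatorname{Im}y|)$ whenever $\zeta$ has distance at least $1/8$ from $\Lambda\cup(\frac12+\Lambda)$. By the maximum principle in $x$, the entries of $P$ are admissible.

The matrix $P$ has trace $1$ and determinant $0$, so it is idempotent. Its kernel is the pull-back of the tautological line bundle by $[1:-\psi]:\TT^2\to\mathbb P^1(\CC)$. This map has degree $\pm1$, because $\psi$ has exactly one zero on $\TT^2$ and that zero is non-degenerate.
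\end{proof}

\section{Size of almost idempotents}

This section is devoted to the following inequality.

\begin{theo}\label{thm:bound}
Given $k,D,M\geq1$, there is a constant $C$ with the following property. Let $L\geq3$, and let $e\in M_N(\CC)[\ZZ^{2k}]$ satisfy $\deg e\leq D$, $\|e\|\leq M$ and $\|e^2-e\|\leq\exp(-L)$. Then $|\Ch(e)|\,L^k\leq CN$.
\end{theo}

The ideal $\cL^1$ is sub-harmonic. By Theorem \ref{thm:CT}, $K_{-2k}(\cL^1)$ is freely generated by an element $\beta$ with $c_{2k}(\beta)=1$. The proof compares two estimates for the Fredholm determinant of a product with $\beta$.

\subsection{Determinants and regulators}

Let $\mathrm{bo}\in H^{2k+1}_{\mathrm{cont}}(\GL_d(\CC),\RR)$ be the Borel class, see \cite{Bur02}. The van Est isomorphism
\[
H^*_{\mathrm{cont}}(\GL_d(\CC),\RR)\cong H^*(U(d),\RR)
\]
is natural for holomorphic representations. It sends $\mathrm{bo}$ to the cohomology suspension of $\ch_{k+1}\in H^{2k+2}(BU(d),\RR)$, up to a non-zero factor independent of $d$. The class $\mathrm{bo}$ is primitive for direct sums. Evaluating it on Hurewicz images gives the regulator $\reg:K_{2k+1}(\CC)\to\RR$. By Borel's theorem \cite{Bor74}, $\reg$ is non-zero, already on $K_{2k+1}(\QQ(i))$.

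Next we recall the relative Chern character, in the form given in \cite[\S4]{CoTh08}. For a unital Banach algebra $A$, put $A_\bullet=C^\infty(\Delta^\bullet,A)$. Let $K^{\rel}(A)$ be the fibre of the map of non-connective spectra $K(A)\to|K(A_\bullet)|$. Write $HC$, $HN$, $HP$ for continuous cyclic, negative cyclic and periodic cyclic homology. One has $|HN(A_\bullet)|\simeq|HP(A_\bullet)|\simeq HP(A)$. Hence the Goodwillie--Jones character $\ch^-:K\to HN$ induces
\[
\ch^{\rel}:K_i^{\rel}(A)\to HC_{i-1}(A).
\]
On the variant of $K^{\rel}$ formed with connective $K$-theory, this is Karoubi's character \cite{Kar87,CK88}. We use three known properties.
\begin{enumerate}[leftmargin=3em]
\item[(R1)] The character $\ch^-$ is lax symmetric monoidal on non-connective $K$-theory spectra \cite{CiTa12,BGT14}. Passing to fibres gives $\ch^{\rel}(\xi\tilde\alpha)=\ch^-(\xi)\ch^{\rel}(\tilde\alpha)$ for $\xi\in K_{2j}(A)$ and $\tilde\alpha\in K_i^{\rel}(\CC)$.
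\item[(R2)] The connective variant of $K_1^{\rel}(A)$ is generated by smooth paths $g:[0,1]\to\GL(A)$ with $g(0)=1$. Such a path maps to $[g(1)]\in K_1(A)$, and its character is $\int_0^1g^{-1}dg$ up to a universal sign \cite{CK88}.
\item[(R3)] The connective variant of $K^{\rel}_{2k+1}(\CC)$ surjects onto $K_{2k+1}(\CC)$, with kernel the image of $K^{\tp}_{2k+2}(\CC)$. The character of this kernel spans a real line $\ell\subset HC_{2k}(\CC)=\CC$. The induced map $K_{2k+1}(\CC)\to\CC/\ell\cong\RR$ is a non-zero multiple of $\reg$ \cite{Ham00,Tam12}.
\end{enumerate}

\begin{lemm}\label{lem:det}
There is a real number $\kappa\neq0$ such that $\log|\det(\beta\alpha)|=\kappa\reg(\alpha)$ for all $\alpha\in K_{2k+1}(\CC)$. Here $\det:K_1(\cL^1)\to\CC^\times$ is the Fredholm determinant.
\end{lemm}
\begin{proof}
We take $A=(\cL^1)^+$ and split off the summand belonging to $\CC$. By \cite[\S6]{CoTh08}, $K_i(C^\infty(\Delta^p,\cL^1))=K_i(\cL^1)$ for $i\leq0$ and all $p$. So the two variants of $K^{\rel}(\cL^1)$ coincide. Lift $\alpha$ to $\tilde\alpha$ as in (R3). Then (R2) and (R1) give
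\[
\det(\beta\alpha)=\exp\big(\pm\Tr\ch^{\rel}(\beta\tilde\alpha)\big)=\exp\big(\kappa'\ch^{\rel}(\tilde\alpha)\big).
\]
Up to a non-zero normalizing factor, $\kappa'\in\CC$ is the trace of the image of $\ch^-(\beta)$ under $HN_{-2k}\to HP_{-2k}\cong HP_0\to HC_0$.

By multiplicativity of $\ch^-$, the Chern character of $\sigma(\beta)=\pm\beta\cdot\{z_1,\dots,z_{2k}\}$ in de Rham cohomology is a multiple of $\kappa'\,d\log z_1\wedge\dots\wedge d\log z_{2k}$. Its integral is non-zero because $c_{2k}(\beta)=1$. Thus $\kappa'\neq0$.

The non-zero real linear form $w\mapsto\operatorname{Re}(\kappa'w)$ vanishes on $\ell$, as one sees by taking $\alpha=0$. Now apply (R3).
\end{proof}

\subsection{Symmetric powers}

\begin{lemm}\label{lem:sym}
There exist $d\geq1$, $c>0$ and $\gamma\in K_{2k+1}(\CC[G])$, where $G$ is $\GL_d(\CC)$ regarded as a discrete group, with the following property. For $a\geq1$, let $V_a=\Sym^a\CC^d$ and $r_a=\dim V_a$, and let $\gamma_a$ be the image of $\gamma$ in $K_{2k+1}(\operatorname{End}V_a)=K_{2k+1}(\CC)$. Then
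\[
|\reg(\gamma_a)|\geq c\,a^{k+1}r_a.
\]
\end{lemm}
\begin{proof}
As $\reg\neq0$, there are $d\geq k+1$ and $y\in H_{2k+1}(G,\QQ)$ with $\langle\mathrm{bo},y\rangle\neq0$. The inclusion $G\subset\GL_1(\CC[G])$ gives a map of spectra $\Sigma^\infty BG_+\to K(\CC[G])$, hence a map $H_*(G,\QQ)\to K_*(\CC[G])\otimes\QQ$. After replacing $y$ by a non-zero multiple, its image comes from some $\gamma\in K_{2k+1}(\CC[G])$. Being primitive, $\mathrm{bo}$ is induced by a real cohomology class of the spectrum $K(\CC)$. Therefore
\[
\reg(\gamma_a)=\langle V_a^*\mathrm{bo},y\rangle.
\]

Cohomology suspension kills products of classes of positive degree. So $V_a^*\mathrm{bo}=\lambda_a\mathrm{bo}$, where $\lambda_a$ is determined by $\ch_{k+1}(V_a)\equiv\lambda_a\ch_{k+1}$ modulo such products in $H^*(BU(d),\QQ)$. In terms of Adams operations,
\[
\sum_{a\geq0}V_at^a=\exp\Big(\sum_{i\geq1}\psi^i(V_1)t^i/i\Big),\qquad
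\ch(\psi^iV_1)=d+\sum_{j\geq1}i^j\ch_j.
\]
Modulo products, the Chern character of this series is $(1-t)^{-d}\big(1+\sum_{i,j\geq1}i^{j-1}t^i\ch_j\big)$. Hence
\[
\lambda_a=\sum_{i=1}^ai^kr_{a-i},\qquad\text{where }r_0=1.
\]
Since $r_b$ lies between two positive multiples of $(1+b)^{d-1}$, we get $\lambda_a\geq c\,a^{k+1}r_a$.
\end{proof}

\subsection{Proof of the inequality}

We now prove Theorem \ref{thm:bound}. Put $n=2k$. Let $\cE$ be the set of all triples $\omega=(N,L,e)$ satisfying the hypotheses for the given $k,D,M$. All constants below are independent of $\omega$.

For $\omega\in\cE$, put $\delta=e-e^2$. The spectral projection of $e$ is
\[
P=\tfrac12+(e-\tfrac12)(1-4\delta)^{-1/2}=\tfrac12+(e-\tfrac12)\sum_{l\geq0}\binom{2l}{l}\delta^l.
\]
Let $P_j$ be obtained by keeping the terms with $l<2^j$. Since $4\exp(-L)\leq\exp(-L/2)\leq1/2$, we have
\[
\deg P_j\leq2^{j+1}D,\qquad\|P\|\leq C,\qquad\|P-P_j\|\leq C\exp(-2^{j-1}L).
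\]
Proposition \ref{prop:tower} yields a Laurent polynomial $E_\omega$, of degree and norm bounded independently of $\omega$, and the trace class operator
\[
T_\omega=1_N\oplus\bigoplus_{j\geq1}\exp(-2^{j-2}L)\,1_{2^{nj}N}.
\]

Let $\cV$ be the two-sided ideal of $\cA=\ell^\infty(\cE,\cB(\HH))$ generated algebraically by $T=(T_\omega)_\omega$. By Proposition \ref{prop:tower}(1), $E=(E_\omega)_\omega$ is a tower modulo $\cV$. Put $\xi=\ind E\in K_{-2k}(\cV)$. By Proposition \ref{prop:tower}(2), evaluation at $\omega$ sends $\xi$ to $\pm\Ch(e)\beta\in K_{-2k}(\cL^1)$.

Take $\gamma$ from Lemma \ref{lem:sym}. The product $\xi\gamma$ lies in the kernel of the split surjection $K_1(\cV^+\otimes\CC[G])\to K_1(\CC[G])$. So it is represented by one invertible matrix $1+Z$, where the entries of $Z$ are finite sums of elements $bTb'\otimes g$ with $b,b'\in\cA$ and $g\in G$. Let $Z_{\omega,a}$ be the trace class operator obtained by evaluating at $\omega$ and letting $G$ act on $V_a$. By naturality of products and Lemmas \ref{lem:det} and \ref{lem:sym},
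\begin{equation}\label{eq:lower}
\big|\log|\det(1+Z_{\omega,a})|\big|=|\Ch(e)|\cdot|\kappa\reg(\gamma_a)|\geq c\,|\Ch(e)|\,a^{k+1}r_a.
\end{equation}

On the other hand, $g\in G$ acts on $V_a\subset(\CC^d)^{\otimes a}$ with norm at most $\|g\|^a$, and only finitely many $g$ occur in $Z$. So there is a fixed $q$ such that
\[
Z_{\omega,a}=X\,(T_\omega)^{\oplus qr_a}\,Y\quad\text{with }\|X\|\,\|Y\|\leq\exp(Ca).
\]
Weyl's inequality $|\det(1+S)|\leq\prod_i(1+\mu_i(S))$ now gives
\[
\log|\det(1+Z_{\omega,a})|\leq qr_aN\Big(\log(1+\exp(Ca))+\sum_{j\geq1}2^{nj}\log\big(1+\exp(Ca-2^{j-2}L)\big)\Big).
\]
Take $a=\lfloor L\rfloor$. There are boundedly many $j$ with $2^{j-3}<C$, and each contributes $O(L)$ to the bracket. The others contribute at most $\sum_j2^{nj}\exp(-2^{j-3}L)=O(1)$. The same estimate applies to the inverse of $1+Z$, which has the same form. Therefore
\[
\big|\log|\det(1+Z_{\omega,a})|\big|\leq Cr_aNL.
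\]
Comparing with \eqref{eq:lower} and dividing by $r_aL$, we obtain $|\Ch(e)|\,L^k\leq CN$. \qed

\section{Obstructions to periodicity}

In this section we fix $k\geq1$, put $n=2k$, and deduce from Theorem \ref{thm:bound} that our two conditions are necessary.

\begin{theo}\label{thm:obs}
Let $J$ be an operator ideal.
\begin{enumerate}
\item[(1)] If $c_{2k}\neq0$, then $J$ satisfies (Exp)$_k$.
\item[(2)] If $J$ satisfies (Exp)$_k$ and $K_{-2k-1}(J)=0$, then $J$ satisfies (Pow)$_k$.
\end{enumerate}
\end{theo}

The proof uses Chern numbers of sequences. Put $Q=\ell^\infty(\NN,\cK)/c_0(\NN,\cK)$, where $c_0(\NN,-)$ denotes null sequences. This is an ideal of $\ell^\infty(\NN,\cB)/c_0(\NN,\cB)$. A class in $K_0(Q[\ZZ^n])$ is represented by a scalar projection $p$ and a sequence of matrices $q_j\equiv p$ modulo $\cK[\ZZ^n]$, of bounded degree and norm, with $\|q_j^2-q_j\|\to0$. For large $j$, the spectral projection of $q_j$ and $p$ define a class in $K^0(\TT^n)$, and we apply $\Ch$ to it.

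If one variable occurs with exponents of one sign only, the maximum principle shows that these classes extend over a solid torus for large $j$. So by (K2) we obtain a homomorphism
\[
\Ch:K_{-n}(Q)\to\prod_\NN\ZZ\Big/\bigoplus_\NN\ZZ.
\]
Consider the following ideals of $\ell^\infty(\NN,\cB)$:
\begin{align*}
\cI&=\{(b_j)\mid\|b_j\|\leq C\exp(-c4^j)\text{ for some }C,c>0\},\\
\cF&=\{(b_j)\mid(\rank b_j)_j\in\cN_J\}.
\end{align*}
Put $Q_J=(\cI+\cF)/\cI$. It maps to $Q$. Truncating singular value decompositions shows that constant sequences with value in $J$ lie in $\cI+\cF$. Thus we have homomorphisms $J\to Q_J\to Q$.

\begin{lemm}\label{lem:seq}
Let $\eta\in K_{-n}(Q_J)$ and let $(M_j)_j$ represent $\Ch(\eta)$. Then $(4^{kj}|M_j|)_j\in\cN_J$.
\end{lemm}
\begin{proof}
Lift $\eta$ to $K_0(Q_J[\ZZ^n])$ and represent the lift by $p$ and $(q_j)$ as above. We can arrange that $\|q_j^2-q_j\|\leq C\exp(-c4^j)$ and that the coefficients of $q_j-p$ have rank at most $\nu_j$, where $(\nu_j)\in\cN_J$. Let $U_j$ be the smallest $p$-stable subspace containing the ranges of these coefficients and of their adjoints. Then $\dim U_j\leq C\nu_j$, and $q_j$ is the direct sum of $q_j|_{U_j}$ and $p|_{U_j^\perp}$. So $M_j=\Ch(q_j|_{U_j})$ for large $j$. Theorem \ref{thm:bound} gives $4^{kj}|M_j|\leq C\nu_j$ for large $j$.
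\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
(1) Suppose $c_{2k}(x)=m\neq0$. By \eqref{eq:cpi}, the image of $x$ in $K_{-n}(Q_J)$ has the constant sequence of Chern numbers $m$. Lemmas \ref{lem:seq} and \ref{lem:gauge} give (Exp)$_k$.

(2) Let $T\in J$ be positive with $\|T\|<1$. We must show $T^{[k]}\in J$. Replacing $T$ by a power, we assume $\|T\|\leq\exp(-1)$. Put
\[
\nu_j=\rk_T(4^{j+1})-\rk_T(4^j),\qquad m_j=1+\lfloor4^{-kj}\nu_j\rfloor.
\]
For $x\geq1$ there are at most $x^k$ points $a\in\NN^k$ with $1+|a|<x$. Hence
\begin{equation}\label{eq:count}
\rk_{T^{[k]}}(4^j)\leq\sum_{i<j}4^{k(j-i)}\nu_i\leq4^{kj}\sum_{i<j}m_i.
\end{equation}

Take $P_j$ from \eqref{eq:gauss} and put $e_j=\rho^j(P_j)^{\oplus m_j}$. By Remark \ref{rem:sharp}, $e_j$ has size $N_j\leq2^k(\nu_j+4^{kj})$ and is idempotent up to $C\exp(-c4^j)$, and $\Ch(e_j)=m_j$ for large $j$. Identify $H$ with $\bigoplus_j\CC^{N_j}$, and put
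\[
E=\bigoplus_{i\geq0}e_i,\qquad E_j=0\oplus\bigoplus_{i\geq j}e_i\qquad\text{in }\cB[\ZZ^n].
\]
These elements have the following properties.
\begin{enumerate}
\item[(i)] $E^2-E\in J[\ZZ^n]$. Indeed, $(T\oplus D_k)^{\oplus2^k}$ has at least $N_j$ eigenvalues in the interval $(\exp(-4^{j+1}),\exp(-4^j)]$. So a root of it dominates the coefficients of $E^2-E$.
\item[(ii)] $(E_j^2-E_j)_j\in\cI[\ZZ^n]$.
\item[(iii)] $(E_j-E)_j\in\cF[\ZZ^n]$, because $\sum_{i<j}N_i\leq2^k(\rk_T(4^j)+4^{kj})$.
\end{enumerate}

Let $R$ be the algebra of pairs $(b,(b_j))\in\cB\times\ell^\infty(\NN,\cB)$ with $(b_j-b)_j\in\cI+\cF$, taken modulo the ideal $J\times\cI$. It fits into an extension
\[
0\to Q_J\to R\to\cB/J\to0.
\]
By (i)--(iii), the pair $(E,(E_j))$ is an idempotent of $R[\ZZ^n]$. Let $\eta\in K_{-n}(R)$ be the image of its class under $\pi$. By (K1) and the hypothesis, $K_{-n}(\cB/J)\cong K_{-n-1}(J)=0$. So $\eta$ is the image of some $\eta'\in K_{-n}(Q_J)$. Let $(M_j)$ represent $\Ch(\eta')$.

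\begin{claim}
We have $m_j=M_j-M_{j+1}$ for all large $j$.
\end{claim}

Define homomorphisms $\varphi_0,\varphi_1:R\to\ell^\infty(\NN,\cB)/c_0(\NN,\cB)$ by sending $(b,(b_j))$ to $(b_j)_j$ and to $(b_{j+1})_j$. They agree modulo the ideal $Q$. By split exactness they define a difference map
\[
(\varphi_0,\varphi_1)_*:K_{-n}(R)\to K_{-n}(Q),
\]
and we compute $\Ch((\varphi_0,\varphi_1)_*\eta)$ in two ways. Since $E_j$ is the orthogonal sum of $e_j$ and $E_{j+1}$, it equals $(m_j)_j$. On $Q_J$, both $\varphi_0$ and $\varphi_1$ take values in $Q$, so the difference map restricts to $\varphi_{0*}-\varphi_{1*}$. Thus it also equals $(M_j-M_{j+1})_j$. This proves the claim.

The claim gives $\sum_{i<j}m_i\leq C+|M_j|$ for all $j$. By \eqref{eq:count},
\[
\rk_{T^{[k]}}(4^j)\leq C4^{kj}+4^{kj}|M_j|.
\]
The right side belongs to $\cN_J$, by (Exp)$_k$ and Lemma \ref{lem:seq}. Lemma \ref{lem:gauge} shows that $T^{[k]}\in J$.
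\end{proof}

\section{A characterization of the ideals satisfying Karoubi's theorem}

\begin{theo}\label{thm:main}
For an operator ideal $J$, the following are equivalent.
\begin{enumerate}
\item[(i)] The map $c_n:K_{-n}(J)\to K_{-n}^{\tp}(\cK)$ is bijective for every $n\geq0$.
\item[(ii)] The ideal $J$ satisfies (Pow)$_k$ for every $k\geq1$.
\end{enumerate}
\end{theo}
\begin{proof}
Assume (ii). The map $c_0$ is bijective by Theorem \ref{thm:CT}. For $n\geq1$, the map $c_n$ is injective by Theorem \ref{thm:inj}. For even $n\geq2$ it is surjective by Lemma \ref{lem:gauge} and Theorem \ref{thm:surj}, and for odd $n$ its target is zero.

Assume (i). Then $c_{2k}\neq0$ and $K_{-2k-1}(J)=0$ for all $k\geq1$. The two parts of Theorem \ref{thm:obs} give first (Exp)$_k$ and then (Pow)$_k$.
\end{proof}

We conclude by applying these results to three families of ideals not covered by the second part of Theorem \ref{thm:CT}.

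\subsection{Rapidly decreasing singular values}

Since $T^{1+|a|}\leq\|T\|^{|a|}T$, the operator $T^{[k]}$ is dominated by a root of $D_k\otimes T$. So (Pow)$_k$ holds whenever $\sqrt J$ is stable under tensoring with $D_k$. This is the case for all $k$ if $J$ is sub-harmonic.

It is also the case for $\bigcap_{p>0}\cL^p$, and for the ideal $J_\infty$ of all $S$ such that $\rk_S(L)$ is bounded by a polynomial in $L$. These two ideals equal their root completions and contain no $\cL^p$. So they are not sub-harmonic, and yet all their maps $c_n$ are bijective. By Theorem \ref{thm:obs}(1), $J_\infty$ is the smallest root-complete ideal with this property.

\subsection{Stretched exponential singular values}

Let $J$ be generated by $D_k$. Then $\sqrt J$ consists of the $S$ with $\rk_S(L)=O(L^k)$. The number $\rk_{D_k^{[l]}}(L)$ has the order of $\sum_{i<L^k}(L/i^{1/k})^l$. This is $L^k$ for $l<k$ and $L^k\log L$ for $l=k$. Since every element of $J$ is dominated by a root of $D_k$, (Pow)$_l$ holds for $l<k$, and it fails for $l=k$. Moreover, (Exp)$_l$ holds exactly for $l\leq k$. We obtain the following.

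\begin{coro}
For the ideal $J$ generated by $D_k$, the map $c_n$ is bijective for $n<k$. The map $c_{2l}$ is surjective for $l\leq k$ and zero for $l>k$, and $K_{-2k-1}(J)\neq0$.
\end{coro}

In particular, condition (i) of Theorem \ref{thm:main} cannot be tested in finitely many degrees.

\subsection{Large principal ideals}

\begin{coro}\label{cor:large}
Every compact operator lies in a principal operator ideal $J$ such that $K_{-2k-1}(J)\neq0$ for all $k\geq1$.
\end{coro}
\begin{proof}
Let $S$ be the direct sum of the given operator and $\diag(1/i)_{i\geq1}$. Put $L_m=(m!)^2$ for $m\geq1$. Choose positive integers $n_m$ with $n_m\geq\rk_S(L_{m+1})$ and $n_m\geq n_1+\dots+n_{m-1}$. Let $J$ be generated by $T=\bigoplus_m\exp(-L_m)1_{n_m}$. Then
\[
\rk_S(L)\leq n_m\leq\rk_T(L)\leq2n_m\quad\text{for }L_m<L\leq L_{m+1}.
\]
So $S\in J$, and $J$ satisfies (Exp)$_k$ for all $k$.

For each $S'\in\sqrt J$ there is $C\geq1$ with $\rk_{S'}(L)\leq C\rk_T(CL)$ for all large $L$. Hence $\rk_{S'}((m+1)L_m)=O(n_m)$. However, $\rk_{T^{[k]}}((m+1)L_m)\geq mn_m$ for every $k\geq1$. So (Pow)$_k$ fails for all $k$, and Theorem \ref{thm:obs}(2) applies.
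\end{proof}

\end{document}
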